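\documentclass[preprint,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\emp}{\emptyset}

\begin{document}

\title{Supersymmetric Positivity Constraints\\ on Photon Structure Functions to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The eight virtual photon structure functions are studied in theories with unbroken supersymmetry, such as supersymmetric QCD, for arbitrary strong coupling, masses and spacelike virtualities. We show that ${\cal N}=1$ supersymmetry imposes exactly one linear relation among them, together with inequalities stronger than the Cauchy-Schwarz bounds. We prove that no further constraint follows from the Ward identities and positivity at fixed kinematics. For ${\cal N}=2$ there are two linear relations, and all eight functions are given by six non-negative ones. The cancellation between quarks and squarks in $W_{TT}^\tau$ of the real photon, found previously in the parton model, turns out to be exact. We also obtain the bound $F_L^\gamma\geq x^2(F_1^\gamma-g_1^\gamma)/[2(1-x)]$. The results are checked against the quark and squark loops with full dependence on the mass and both virtualities.
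\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry (SUSY) remains one of the targets of the LHC and of future $e^+e^-$ colliders. It also provides the gauge theories which are best understood at strong coupling. A simple probe of the charged particles of such a theory is the two-photon process $\gamma^*(q)\gamma^*(p)\to X$, with virtualities $Q^2=-q^2$ and $P^2=-p^2$. Its inclusive cross section is described by eight structure functions \cite{BCG,BGMS}.

Sasaki, Soffer and Uematsu derived three Cauchy-Schwarz inequalities for these functions and checked them for the quark loop \cite{SSU} (see also the review \cite{Artru}). Kitadono, Sahara, Uematsu and Yoshida \cite{KSUY} evaluated the squark loop and found that it saturates two of the three inequalities. They also observed that a quark and a squark of equal mass cancel in the helicity-flip function $W_{TT}^\tau$ of the real photon, and suggested that a supersymmetric relation could be the reason. All of this holds at lowest order, with no strong interaction among the partons.

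In this paper we find that relation, and we determine all the constraints which unbroken SUSY and positivity place on the eight functions at a given kinematical point. The photons are treated as external fields, and every other interaction is kept exactly.

Sum rules for the two-photon process, with a check in scalar and spinor QED, were given in Ref.~\cite{PPV}. The logarithmic evolution of $F_2^\gamma$ in supersymmetric QCD was studied in Refs.~\cite{RW,SUK}. When both photons are real, $W_{TT}^\tau=0$ is a case of the Ward identity of Grisaru, Pendleton and van Nieuwenhuizen \cite{GPN}, which was verified for four photons at two loops in Ref.~\cite{BGMV}. For virtual $R$-currents in ${\cal N}=4$ Yang-Mills theory, helicity conservation was observed at weak coupling in the Regge limit \cite{BMS}. Positivity bounds on dimension-eight operators of massless ${\cal N}=1$ multiplets were recently obtained in Ref.~\cite{BGW}. Our method adapts the Clifford-vacuum treatment of massive supermultiplets, used for amplitudes in Refs.~\cite{BS,HKT}, to spacelike momenta and inclusive final states. To our knowledge, the resulting all-order constraints for virtual photons are new.

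Section II fixes the notation and recalls the constraints which hold without SUSY. In section III we derive the supersymmetric constraints and prove their completeness. Section IV treats the real photon. In section V we test the results in the parton model, and section VI contains our conclusion.

\section{Photon structure functions and positivity constraints}

Let $s=(p+q)^2>0$ and $P^2,Q^2>0$. We use
\be
\nu=p\cdot q,\qquad x=\frac{Q^2}{2\nu},\qquad \eps=\frac{PQ}{\nu},\qquad \tbeta=\sqrt{1-\eps^2}~.
\ee
We work in the center-of-mass frame, where $q=(q^0,0,0,K)$ and $p=(p^0,0,0,-K)$. Unless $s$ is written explicitly, momenta are measured in units of $\sqrt s$. With $k^\pm=k^0\pm k^3$ we then have $K=\nu\tbeta$ and
\be
q^\pm+p^\pm=1,\qquad q^+q^-=-Q^2,\qquad p^+p^-=-P^2,\qquad 2\nu=1+P^2+Q^2~.
\ee
Here $q^+$ and $p^-$ are positive, and $q^-$ and $p^+$ are negative. It is convenient to define
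\be
g=q^+p^-=\nu(1+\tbeta),\qquad h=q^-p^+=\nu(1-\tbeta),\qquad \rho_\pm=-q^\pm p^\pm~,
\ee
which are positive and satisfy $gh=\rho_+\rho_-=P^2Q^2$.

The transverse polarization vectors of both photons are ${\bf e}_\pm=\mp(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$. The longitudinal ones are $(K,0,0,q^0)/Q$ and $(K,0,0,-p^0)/P$, as in Ref.~\cite{KSUY}. Let ${\cal H}$ be the Hilbert space of final states of momentum $p+q$. The amplitudes for producing all these states from photons with $J_z=m$ and $J_z=n$ form a vector $\ket{mn}\in{\cal H}$. For spacelike photons the absorptive part of the forward amplitude is the Gram matrix of these nine vectors. The structure functions of Refs.~\cite{BCG,KSUY} are
\begin{align}
W_0&\equiv W_{TT}+W_{TT}^a=\tfrac12\sum_\sigma\langle\sigma\bar\sigma|\sigma\bar\sigma\rangle,&
W_2&\equiv W_{TT}-W_{TT}^a=\tfrac12\sum_\sigma\langle\sigma\sigma|\sigma\sigma\rangle,\nn\\
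W_{TL}&=\tfrac12\sum_\sigma\langle\sigma0|\sigma0\rangle,&
W_{LT}&=\tfrac12\sum_\sigma\langle0\sigma|0\sigma\rangle,\nn\\
\Lambda_0&\equiv W_{TL}^{\tau a}+W_{TL}^\tau=\tfrac12\sum_\sigma{\rm Re}\langle\sigma\bar\sigma|00\rangle,&
\Lambda_1&\equiv W_{TL}^{\tau a}-W_{TL}^\tau=\tfrac12\sum_\sigma{\rm Re}\langle\sigma0|0\sigma\rangle,\nn\\
W_{TT}^\tau&={\rm Re}\langle+-|-+\rangle,& W_{LL}&=\langle00|00\rangle~,\label{def}
\end{align}
where $\sigma=\pm$ and $\bar\sigma=-\sigma$. If parity and time reversal are symmetries, the two terms in each sum are equal and real. We use only the definitions (\ref{def}), so neither symmetry will be needed.

The constraints of Ref.~\cite{SSU} read
\be
|W_{TT}^\tau|\leq W_0,\qquad \Lambda_0^2\leq W_0W_{LL},\qquad \Lambda_1^2\leq W_{TL}W_{LT}~.\label{CS}
\ee
We shall use the first two in the form
\be
W_2\geq0,\qquad W_{LL}\geq 0,\qquad |W_{TT}^\tau|\leq W_0,\qquad 2\Lambda_0^2\leq(W_0+W_{TT}^\tau)W_{LL}~.\label{general}
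\ee
The last inequality is the Cauchy-Schwarz inequality for $\ket{00}$ and $\ket{+-}+\ket{-+}$. These conditions do not involve SUSY, and we claim no novelty for them.

\section{Calculation of the supersymmetric constraints and the results}

\subsection{Supersymmetry of the two-photon states}

We assume that the vacuum is supersymmetric and that the supercharges commute with the electric charge. We normalize the supercharges $S_\alpha\propto\bar Q_{\dot\alpha}$ so that, at a momentum $k$ in the $(0,3)$ plane,
\be
\{S_1,S_1^\dagger\}=k^+,\qquad\{S_2,S_2^\dagger\}=k^-~,\label{algebra}
\ee
with all other anticommutators zero.

The current $j^\mu$ belongs to a linear multiplet, together with a scalar $d$, a spinor $\chi_\alpha$ and its conjugate (see, e.g., Ref.~\cite{MSS}). With a suitable normalization of these fields, the standard transformation law is $S_\alpha^\dagger\chi_\beta=0$ and
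\be
\begin{pmatrix}S_1\chi_1&S_1\chi_2\\ S_2\chi_1&S_2\chi_2\end{pmatrix}
=\begin{pmatrix}j^++k^+d&j^1+ij^2\\ j^1-ij^2&j^-+k^-d\end{pmatrix}.
\ee
The opposite convention for chirality interchanges the labels $+$ and $-$ of the transverse photons and does not affect Eq.~(\ref{def}). Current conservation allows us to write $j^\pm=\pm k^\pm e$. The contractions $t_m$ of the current with the polarization vectors are then
\be
\sqrt2\,t_+=S_1\chi_2,\qquad \sqrt2\,t_-=-S_2\chi_1,\qquad 2e=\frac{S_1\chi_1}{k^+}-\frac{S_2\chi_2}{k^-}~,\label{t}
\ee
with $t_0=Qe$ for the probe and $t_0=-Pe$ for the target.

We couple the multiplet to a background vector multiplet. Let $V_k$ be the eight-dimensional space of plane-wave sources of momentum $k$ modulo gauge transformations, each source being labeled by the operator to which it couples. The term of second order in the sources of the outgoing state, seagull terms included, defines a linear map
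\be
\Psi:V_q\otimes V_p\to{\cal H},\qquad \ket{mn}=\Psi(t_m\otimes t_n)~.
\ee
The SUSY Ward identity states that $\Psi$ commutes with $S_\alpha$ and $S_\alpha^\dagger$. This identity and the positive norm of ${\cal H}$ are our only inputs. Only the algebra (\ref{algebra}) is used on $V_k$, so it does not matter that $k^+k^-<0$.

On the graded tensor product we write $S_\alpha=a_\alpha+b_\alpha$, where $a_\alpha$ acts on the probe and $b_\alpha$ on the target. The relative charges
\be
r_1=q^+b_1-p^+a_1,\qquad r_2=q^-b_2-p^-a_2
\ee
anticommute with both $S_\alpha^\dagger$. Substituting $a_1=q^+S_1-r_1$, $b_1=p^+S_1+r_1$ and their analogues for $\alpha=2$, we obtain
\begin{align}
a_1b_1&=S_1r_1,& a_1b_2&=g\,S_1S_2+q^+S_1r_2+p^-S_2r_1-r_1r_2~,\nn\\
a_2b_2&=S_2r_2,& a_2b_1&=-h\,S_1S_2+p^+S_1r_2+q^-S_2r_1+r_1r_2~.\label{ab}
\end{align}

Let ${\cal H}_0\subset{\cal H}$ be the subspace annihilated by both $S_\alpha^\dagger$. Since the total momentum has $k^\pm=1$, every $v\in{\cal H}$ has a unique expansion
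\be
v=S_1S_2v_{12}+S_1v_1+S_2v_2+v_\emp\equiv(v_{12},v_1,v_2,v_\emp),\qquad \|v\|^2=\sum_I\|v_I\|^2~,
\ee
with $v_I\in{\cal H}_0$. With $\omega_{ij}=\chi_i\otimes\chi_j$, the sixteen vectors
\be
A_{ij}=\Psi(\omega_{ij}),\qquad B_{\alpha,ij}=\Psi(r_\alpha\omega_{ij}),\qquad C_{ij}=\Psi(r_1r_2\omega_{ij})\label{ABC}
\ee
lie in ${\cal H}_0$. Equations (\ref{t}) and (\ref{ab}) now give, up to a sign common to all nine states,
\begin{align}
2\ket{++}&=(0,\ B_{1,22},\ 0,\ 0),\qquad\qquad 2\ket{--}=(0,\ 0,\ B_{2,11},\ 0),\nn\\
2\ket{+-}&=(-gA_{21},\ -q^+B_{2,21},\ -p^-B_{1,21},\ C_{21}),\nn\\
2\ket{-+}&=(hA_{12},\ -p^+B_{2,12},\ -q^-B_{1,12},\ -C_{12}),\nn\\
-\frac{4}{PQ}\ket{00}&=\Big(A_{21}-A_{12},\ \frac{B_{1,11}}{q^+p^+}-\frac{B_{2,12}}{p^-}-\frac{B_{2,21}}{q^-},\
\frac{B_{2,22}}{q^-p^-}-\frac{B_{1,12}}{q^+}-\frac{B_{1,21}}{p^+},\ \frac{C_{12}}{g}-\frac{C_{21}}{h}\Big),\nn\\
-\frac{2\sqrt2}{P}\ket{+0}&=\Big(-q^+A_{22},\ \frac{B_{1,21}}{p^+}-\frac{q^+}{p^-}B_{2,22},\ -B_{1,22},\ \frac{C_{22}}{p^-}\Big),\nn\\
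\frac{2\sqrt2}{Q}\ket{0+}&=\Big(p^+A_{22},\ \frac{B_{1,12}}{q^+}-\frac{p^+}{q^-}B_{2,22},\ -B_{1,22},\ -\frac{C_{22}}{q^-}\Big),\nn\\
-\frac{2\sqrt2}{P}\ket{-0}&=\Big(q^-A_{11},\ -B_{2,11},\ \frac{B_{2,12}}{p^-}-\frac{q^-}{p^+}B_{1,11},\ -\frac{C_{11}}{p^+}\Big),\nn\\
\frac{2\sqrt2}{Q}\ket{0-}&=\Big(-p^-A_{11},\ -B_{2,11},\ \frac{B_{2,21}}{q^-}-\frac{p^-}{q^+}B_{1,11},\ \frac{C_{11}}{q^+}\Big).\label{states}
\end{align}

\subsection{Positivity and equality for ${\cal N}=1$}

We first state the results. The structure functions obey the linear relation
\be
\Sigma-\frac4\eps\,W_{TL}^\tau+\Big(\frac1{\eps^2}-\frac12\Big)W_{TT}^\tau=0,\qquad
\Sigma\equiv W_{TT}+W_{TL}+W_{LT}+W_{LL}~.\label{R1}
\ee
The third constraint in (\ref{CS}) is strengthened to the matrix inequality
\be
G\equiv\begin{pmatrix}W_{TL}&\Lambda_1\\ \Lambda_1&W_{LT}\end{pmatrix}
-\frac{W_2}{2s}\begin{pmatrix}P^2&-PQ\\-PQ&Q^2\end{pmatrix}\ \geq\ 0~.\label{R2}
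\ee
For the last condition we introduce the row vectors $u=(Q/q^+,\,p^-/P)$ and $\bar u=(1/u_1,\,1/u_2)$, and the quantities
\begin{gather}
F_+=uGu^T,\qquad F_-=\bar uG\bar u^T,\qquad Z=-uG\bar u^T,\nn\\
D_-=\frac{2\tbeta^2}{\eps^2}(W_0-W_{TT}^\tau),\qquad
D_+=4W_{LL}-\frac8\eps\Lambda_0+\frac2{\eps^2}(W_0+W_{TT}^\tau)~.
\end{gather}
The condition is
\be
|Z|\leq F+\sqrt{FD},\qquad F=\min(F_+,F_-),\quad D=\min(D_+,D_-)~.\label{R3}
\ee
{\it Equations (\ref{general}), (\ref{R1}), (\ref{R2}) and (\ref{R3}) are necessary and sufficient for eight numbers to arise through Eq.~(\ref{def}) from a map $\Psi$ which obeys the Ward identity and conserves $J_z$.}

To prove necessity, note from Eq.~(\ref{states}) that the $S_2$ components of $\ket{+0}$ and $\ket{0+}$ are fixed by $\ket{++}$. In the same way the $S_1$ components of $\ket{-0}$ and $\ket{0-}$ are fixed by $\ket{--}$. These components contribute exactly the term subtracted in Eq.~(\ref{R2}). Let $\ket{\sigma0}_r$ and $\ket{0\sigma}_r$ denote the states with these components removed. Then $G$ is the real part of their Gram matrix, averaged over $\sigma$, which proves (\ref{R2}).

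Next put $\kappa=PQ/g=u_1/u_2$, so that $\kappa+\kappa^{-1}=2/\eps$, and define
\begin{align}
N&=-2\ket{00}+\kappa\ket{+-}+\kappa^{-1}\ket{-+},& M^\sigma&=u_1\ket{\sigma0}_r+u_2\ket{0\sigma}_r~,\nn\\
N'&=-2\ket{00}+\kappa^{-1}\ket{+-}+\kappa\ket{-+},& \bar M^\sigma&=\bar u_1\ket{\sigma0}_r+\bar u_2\ket{0\sigma}_r~.
\end{align}
By Eq.~(\ref{def}),
\be
D_\pm=\tfrac14\|N\pm N'\|^2,\quad F_+=\tfrac12\sum_\sigma\|M^\sigma\|^2,\quad
F_-=\tfrac12\sum_\sigma\|\bar M^\sigma\|^2,\quad Z=-\tfrac12\sum_\sigma{\rm Re}\langle M^\sigma|\bar M^\sigma\rangle~.
\ee
Inserting Eq.~(\ref{states}), with $u_2=-P/p^+$ and $\bar u_1=-Q/q^-$, we find that six components vanish:
\be
N_{12}=N'_\emp=M^+_{12}=\bar M^+_\emp=\bar M^-_{12}=M^-_\emp=0~.\label{zero}
\ee
The fermionic components coincide in pairs:
\begin{align}
N_2&=\sqrt2\,M^+_1=\frac{PQ}2\Big[\frac{B_{2,22}}{q^-p^-}-\frac{B_{1,12}+B_{1,21}}{q^+p^+}\Big],\nn\\
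N'_2&=-\sqrt2\,\bar M^+_1=\frac{PQ}2\Big[\frac{B_{2,22}}{q^-p^-}-\frac{B_{1,12}}g-\frac{B_{1,21}}h\Big],\nn\\
N_1&=-\sqrt2\,\bar M^-_2=\frac{PQ}2\Big[\frac{B_{1,11}}{q^+p^+}-\frac{B_{2,12}+B_{2,21}}{q^-p^-}\Big],\nn\\
N'_1&=\sqrt2\,M^-_2=\frac{PQ}2\Big[\frac{B_{1,11}}{q^+p^+}-\frac{B_{2,12}}g-\frac{B_{2,21}}h\Big].\label{pairs}
\end{align}
In terms of $X=\frac12(N_2\oplus N'_1)$ and $Y=\frac12(N'_2\oplus N_1)$, these equations imply
\begin{align}
F_+&=\|X\|^2+\tfrac12\big(\|M^+_\emp\|^2+\|M^-_{12}\|^2\big),& Z&={\rm Re}\langle X|Y\rangle,\nn\\
F_-&=\|Y\|^2+\tfrac12\big(\|\bar M^+_{12}\|^2+\|\bar M^-_\emp\|^2\big),&
D_\pm&=\|X\pm Y\|^2+\tfrac14\big(\|N_\emp\|^2+\|N'_{12}\|^2\big).\label{XY}
\end{align}
It follows that $D_+-D_-=4Z$. On the other hand, the definitions give
\begin{align}
D_+-D_-&=4W_{LL}-\frac8\eps\Lambda_0+2W_0+\Big(\frac4{\eps^2}-2\Big)W_{TT}^\tau~,\nn\\
4Z&=-4W_{TL}-4W_{LT}-\frac8\eps\Lambda_1-2W_2~,
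\end{align}
where we used $2\nu-P^2-Q^2=s$. Since $W_0+W_2=2W_{TT}$ and $\Lambda_0-\Lambda_1=2W_{TL}^\tau$, the equality of these two expressions is Eq.~(\ref{R1}).

Finally, if $Z\geq0$ then $D=D_-$, and
\be
Z=\|X\|^2+{\rm Re}\langle X|Y-X\rangle\leq F_++\sqrt{F_+D}~.
\ee
Exchanging $X$ and $Y$ gives the same bound with $F_-$. If $Z<0$ then $D=D_+$, and we replace $Y$ by $-Y$. This proves (\ref{R3}).

\subsection{Completeness of the constraints}

The 64 vectors $S_Ir_J\omega_{ij}$, with $I,J\in\{\emp,1,2,12\}$, form a basis of $V_q\otimes V_p$. Hence any choice of the vectors (\ref{ABC}) with the appropriate $J_z$ and statistics defines a map $\Psi$ which obeys the Ward identity. Since $g\neq h$, Eq.~(\ref{states}) shows that this amounts to a free choice of
\begin{itemize}
\item[(i)] $B_{1,22}$ and $B_{2,11}$;
\item[(ii)] the three states $N$, $N'$ and $E=\ket{+-}+\ket{-+}$, subject only to $N_{12}=N'_\emp=0$;
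\item[(iii)] $M^+_\emp$, $M^-_{12}$, $\bar M^+_{12}$ and $\bar M^-_\emp$, which are nonzero multiples of $C_{22}$, $A_{11}$, $A_{22}$ and $C_{11}$.
\end{itemize}

Suppose that eight numbers satisfy our conditions. Then $D_\pm,F_\pm\geq0$, $Z^2\leq F_+F_-$ and $D_+-D_-=4Z$. We need real numbers $X_0$, $Y_0$ such that
\be
X_0Y_0=Z,\qquad X_0^2\leq F_+,\qquad Y_0^2\leq F_-,\qquad R\equiv D-(|X_0|-|Y_0|)^2\geq0~.
\ee
If $|Z|\leq F$, take $|X_0|=|Y_0|=\sqrt{|Z|}$. Otherwise $F>0$. If, say, $F=F_+$, take $X_0=\sqrt F$ and $Y_0=Z/\sqrt F$. Then $Y_0^2\leq F_-$, and $R=D-(|Z|-F)^2/F\geq0$ by Eq.~(\ref{R3}). In both cases $D_\pm=(X_0\pm Y_0)^2+R$.

With unit vectors $\xi_\pm\in{\cal H}_0$ of $J_z=\pm\frac12$, set
\be
(N_2,N'_2)=\sqrt2\,(X_0,Y_0)\,\xi_+,\qquad (N'_1,N_1)=\sqrt2\,(X_0,Y_0)\,\xi_-,\qquad \|N_\emp\|^2=\|N'_{12}\|^2=2R~.
\ee
Give the first two vectors of (iii) the squared norm $F_+-X_0^2$, and the last two $F_--Y_0^2$. By Eq.~(\ref{XY}) this reproduces $D_\pm$, $F_\pm$ and $Z$. It therefore reproduces $W_0-W_{TT}^\tau$, and also $G$, because $u$ and $\bar u$ are linearly independent. The vectors (i) reproduce $W_2$.

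What remains is the real Gram matrix of $E$ and $\ket{00}$, or equivalently that of $E$ and $N+N'=2E/\eps-4\ket{00}$. The prescribed matrix is positive semi-definite by (\ref{general}), and $\|N+N'\|^2=4D_+$ already has the required value. We realize it by taking $E$ to be a multiple of $N+N'$ plus an orthogonal vector. This completes the proof.

The conditions leave a set of dimension seven, so Eq.~(\ref{R1}) is the only linear relation. We do not claim that every allowed point occurs in some Lagrangian theory.

\subsection{Positivity and equalities for ${\cal N}=2$}

When the electric charge commutes with ${\cal N}=2$ SUSY, we can repeat the decomposition for the second set of supercharges. This is done in Appendix A. The allowed structure functions are exactly
\be
W=\sum_{i=1}^6n_i\,W^{(i)},\qquad n_i\geq0~,\label{cone}
\ee
with the six rows $W^{(i)}$ of Table~\ref{rays}. All of the dynamics is contained in the functions $n_i$.

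\begin{table}[hbt]
\caption{\label{rays}The generators $W^{(i)}$ for ${\cal N}=2$, with $s=1$ and $\Pi=P^2Q^2$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$i$&$W_2$&$W_0$&$W_{TT}^\tau$&$\Lambda_0/PQ$&$W_{LL}$&$W_{TL}$&$W_{LT}$&$\Lambda_1/PQ$\\ \hline
1&0&$2\nu^2-\Pi$&$\Pi$&$\nu$&$\Pi$&0&0&0\\
2&1&$P^4+Q^4$&$2\Pi$&$2\nu-1$&$2\Pi$&$P^2$&$Q^2$&$-1$\\
3&0&$\Pi$&$\Pi$&$\nu-1$&$(\nu-1)^2$&$Q^2$&$P^2$&$-1$\\
4&0&$\Pi$&$\Pi$&$\nu$&$\nu^2$&0&0&0\\
5&0&$2\rho_++4\Pi$&$4\Pi$&$4\nu-1$&$\rho_-+4\Pi$&$g$&$h$&$-1$\\
6&0&$2\rho_-+4\Pi$&$4\Pi$&$4\nu-1$&$\rho_++4\Pi$&$h$&$g$&$-1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Every row satisfies $\Lambda_0-\Lambda_1=W_{TT}^\tau/\eps$. Together with Eq.~(\ref{R1}) this gives
\be
W_{TT}^\tau=2\eps\,W_{TL}^\tau=\frac{2\eps^2}{2+\eps^2}\,\big(W_{TT}+W_{TL}+W_{LT}+W_{LL}\big)~.\label{N2}
\ee
Thus the four helicity-nonflip functions in $\Sigma$ determine two of the interference terms, and both are non-negative.

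The $n_i$ are recovered one after another from
\begin{gather}
n_2=W_2,\qquad n_3=-\Big(W_{TL}+W_{LT}+\frac2\eps\Lambda_1+W_2\Big),\qquad n_5+n_6=-\frac{\Lambda_1}{PQ}-n_2-n_3,\nn\\
2K(n_5-n_6)=W_{TL}-W_{LT}-(P^2-Q^2)(n_2-n_3),\nn\\
2K^2n_1=W_0-W_{TT}^\tau-(P^2-Q^2)^2n_2-2\rho_+n_5-2\rho_-n_6,\nn\\
K^2n_4=W_{LL}-W_{TT}^\tau-(K^2-P^2-Q^2)n_3-\rho_-n_5-\rho_+n_6~.
\end{gather}
The rows are therefore linearly independent. The two equalities (\ref{N2}) and the six linear inequalities $n_i\geq0$ are the complete set of constraints.

\section{Real photon case}

For a real target $F_1^\gamma=W_{TT}$, $g_1^\gamma=W_{TT}^a$ and $F_L^\gamma=xW_{LT}$ \cite{KSUY}, and $Q^2/s=x/(1-x)$. As usual, we take the structure functions to have finite limits as $P^2\to0$, with $W_{TL}$ and $W_{LL}$ tending to zero.

\subsection{Vanishing of $W_{TT}^\tau$}

Equation (\ref{CS}) and $W_0\leq2W_{TT}$ imply
\be
2|W_{TL}^\tau|\leq\sqrt{2W_{TT}W_{LL}}+\sqrt{W_{TL}W_{LT}}\leq\Sigma/\sqrt2~.
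\ee
Inserting this in Eq.~(\ref{R1}), we obtain for all virtualities
\be
|W_{TT}^\tau|\leq\frac{2\eps}{\sqrt2-\eps}\,\Sigma,\qquad \eps=2x\sqrt{\frac{P^2}{Q^2}}~.
\ee
In every ${\cal N}=1$ theory we therefore have
\be
W_{TT}^\tau(x,Q^2,P^2=0)=0~.
\ee
This extends the cancellation found in Ref.~\cite{KSUY} to all orders, and to any nonperturbative contribution which respects SUSY. For a virtual target, the same bound shows that $W_{TT}^\tau/\Sigma$ vanishes both in the Bjorken limit and as $x\to0$ at fixed virtualities.

\subsection{Lower bound on $F_L^\gamma$}

The lower diagonal element of Eq.~(\ref{R2}) gives $W_{LT}\geq Q^2W_2/2s$. For the real photon this becomes
\be
F_L^\gamma\geq\frac{x^2}{2(1-x)}\,\big(F_1^\gamma-g_1^\gamma\big)~.\label{FL}
\ee
The Callan-Gross relation $F_L^\gamma=0$ is thus possible only where $g_1^\gamma=F_1^\gamma$. Equality holds when $B_{1,22}$ is the only nonzero vector in (\ref{ABC}), so the coefficient cannot be improved under our assumptions.

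The bound does not follow from ordinary positivity. For a light quark alone, $F_1^\gamma-g_1^\gamma$ grows like $\ln(Q^2/m^2)$ while $F_L^\gamma$ stays finite, and (\ref{FL}) is violated.

\subsection{Inequalities for $F_L^\gamma$ and $g_1^\gamma$ with ${\cal N}=2$}

As $P^2\to0$ we have $h,\rho_+\to0$, $g\to2\nu$ and $\rho_-\to2\nu Q^2$. In Table~\ref{rays}, $W_{TL}\to0$ forces $n_3,n_5\to0$, and $W_{LL}\to0$ forces $n_4\to0$. With $r=x/(1-x)$ we are left with
\be
W_2=n_2,\qquad W_{LT}=rn_2+2\nu n_6,\qquad W_0=2\nu^2n_1+r^2n_2+4\nu r\,n_6~.
\ee
The conditions $n_6\geq0$ and $n_1\geq0$ confine $F_L^\gamma$ from both sides:
\be
\frac{x^2}{1-x}\big(F_1^\gamma-g_1^\gamma\big)\ \leq\ F_L^\gamma\ \leq\
\frac{1-x}2\big(F_1^\gamma+g_1^\gamma\big)+\frac{x^2}{2(1-x)}\big(F_1^\gamma-g_1^\gamma\big)~.\label{FL2}
\ee
They also give $W_0\geq r^2W_2$. The familiar bound $|g_1^\gamma|\leq F_1^\gamma$ is thereby sharpened to
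\be
\frac{2x-1}{x^2+(1-x)^2}\,F_1^\gamma\ \leq\ g_1^\gamma\ \leq\ F_1^\gamma~.
\ee
The coefficient on the left is the leading-logarithmic asymmetry of the quark box. For ${\cal N}=2$ it is a lower bound at any coupling.

\section{Quark and squark contributions in the parton model}

A Dirac quark and its two complex squarks, all of mass $m$ and charge $e_q$, form an ${\cal N}=2$ hypermultiplet. Their lowest-order contribution must therefore have the form (\ref{cone}). The separate quark and scalar results are known \cite{BGMS,SSU,KSUY,PPV}. In Appendix B we compute their sum directly, without using the Ward identity.

In units of $N_c\frac\alpha\pi e_q^4$, all eight functions are given by Table~\ref{rays} with $n_4=n_5=n_6=0$ and
\be
n_1=\frac{2\beta(1-\beta^2)}{\nu^2}I_0,\qquad n_2=\frac{\beta^3}{\nu^2}(I_0-I_2),\qquad n_3=\frac{2\eps^2\beta^3}{\nu^2}I_2~.\label{born}
\ee
Here $\beta=\sqrt{1-4m^2/s}$, $y=\beta\tbeta$, $L=\ln[(1+y)/(1-y)]$, and
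\be
I_0=\int_0^1\!\frac{dc}{(1-y^2c^2)^2}=\frac12\Big[\frac1{1-y^2}+\frac L{2y}\Big],\qquad
I_2=\int_0^1\!\frac{c^2\,dc}{(1-y^2c^2)^2}=\frac1{2y^2}\Big[\frac1{1-y^2}-\frac L{2y}\Big].
\ee
Since $I_0\geq I_2\geq0$, all the constraints hold for arbitrary $m$, $P^2$ and $Q^2$. In particular
\be
W_{TT}^\tau=\frac{\eps^2L}{\tbeta},\qquad W_{TL}^\tau=\frac{\eps L}{2\tbeta},\qquad \Sigma=\Big(1+\frac{\eps^2}2\Big)\frac L\tbeta~.
\ee
The first expression agrees with the sum quoted in section V of Ref.~\cite{KSUY}.

For a real target we find $W_{LT}=x(1-x)[(1+\beta^2)L-2\beta]$. This is the sum of the known squark and quark terms,
\be
\Big[\frac{4m^2}{Q^2}x^2+2x(1-x)\Big]L-6\beta x(1-x)\qquad{\rm and}\qquad 4\beta x(1-x)-\frac{8m^2}{Q^2}x^2L~.
\ee
Because $n_6=0$, the parton model saturates the lower bound in (\ref{FL2}) for every mass.

\section{Conclusion}

We have determined the region which unbroken SUSY and positivity allow for the eight virtual photon structure functions. For ${\cal N}=1$ it has dimension seven and is described by Eqs.~(\ref{general}) and (\ref{R1})--(\ref{R3}). For ${\cal N}=2$ it is the cone spanned by the six rows of Table~\ref{rays}. The cancellation noticed in Ref.~\cite{KSUY} is the real-photon limit of Eq.~(\ref{R1}), and it survives all supersymmetric strong interactions. SUSY also requires a longitudinal cross section whenever the cross section with total helicity two is nonzero.

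Our results hold at lowest order in the electromagnetic coupling and for a supersymmetric vacuum. Soft masses will modify them, and we have not estimated these corrections. Conversely, a violation of any of the supersymmetric conditions signals SUSY breaking, whatever the strength of the interactions. The relations (\ref{R1}) and (\ref{N2}) can also serve as exact tests of multi-loop and holographic calculations.

\appendix

\section{Decomposition for ${\cal N}=2$}

Let $S'_\alpha=a'_\alpha+b'_\alpha$ be the second set of supercharges, with relative charges $r'_\alpha$. Central charges commute with the flavor current multiplet, so they vanish on the states considered here.

The ${\cal N}=2$ current multiplet has $8+8$ components \cite{BrS}. For $k^2\neq0$ it is therefore generated from one scalar $\chi$ annihilated by all $S_\alpha^\dagger$ and $S_\alpha'^\dagger$. The only spinor annihilated by the $S_\alpha^\dagger$ is $S'_\alpha\chi$. Lorentz covariance then fixes, up to the normalization of $\chi$,
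\be
S'_1\chi=k^+\chi_2,\qquad S'_2\chi=-k^-\chi_1~.
\ee
With $\omega=\chi\otimes\chi$ we have
\be
\omega_{22}=\frac{a'_1b'_1\omega}{q^+p^+},\qquad \omega_{11}=\frac{a'_2b'_2\omega}{q^-p^-},\qquad
\omega_{21}=-\frac{a'_1b'_2\omega}g,\qquad \omega_{12}=-\frac{a'_2b'_1\omega}h~.
\ee
We expand these by the primed version of Eq.~(\ref{ab}) and insert them in Eq.~(\ref{states}). Each photon state becomes a sum of mutually orthogonal components, one for each monomial $S_IS'_J$. The components are built from the sixteen vectors $\Omega_{I,J}=\Psi(r_Ir'_J\omega)$, which can be chosen freely as in section III\,C.

A given monomial fixes the number of $r$'s and of $r'$'s. Conservation of $J_z$ then selects a single $\Omega_{I,J}$, except that $\Omega_{1,2}$ and $\Omega_{2,1}$ can occur together. Write $\Omega_{1,2}=\Omega_s+\Omega_t$ and $\Omega_{2,1}=\Omega_s-\Omega_t$. The states with $J_z=\pm1$ contain only $\Omega_s$. The $S_2S'_1$ components of $(\ket{+-},\ket{-+},\ket{00})$ are proportional to
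\be
(PQ,PQ,\nu-1)\,\Omega_s+(PQ,PQ,\nu)\,\Omega_t~.
\ee
The $S_1S'_2$ components have the opposite sign of $\Omega_t$, so the mixed terms cancel in the Gram matrix. The structure functions are thus linear in the squared norms of the $\Omega$'s.

Table~\ref{coef} lists the coefficients which result from the substitution. The vector $\Omega_{J,I}$ enters with the same coefficients as $\Omega_{I,J}$. The vectors $\Omega_{12,12}$, $\Omega_{2,2}$, $\Omega_{12,2}$ and $\Omega_{12,1}$ enter as $\Omega_{\emp,\emp}$, $\Omega_{1,1}$, $\Omega_{1,\emp}$ and $\Omega_{2,\emp}$, respectively, with the photon labels $+$ and $-$ exchanged. Neither change affects the averages (\ref{def}).

\begin{table}[hbt]
\caption{\label{coef}Coefficients of the $\Omega$'s in the photon states, up to a common factor in each row and a sign for each monomial. ``Twice'' means that the same coefficients occur for two different monomials.}
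\begin{ruledtabular}
\begin{tabular}{ccccc}
$i$&vector&$\ket{++}$&$(\ket{+-},\ket{-+},\ket{00})$&$(\ket{\sigma0},\ket{0\sigma})$\\ \hline
1&$\Omega_{\emp,\emp}$&0&$(g,h,PQ)$&0\\
2&$\Omega_{1,1}$&1&$(P^2,Q^2,PQ)$&$(P,-Q)/\sqrt2$ twice, $\sigma=+$\\
3&$\Omega_s$&0&$(PQ,PQ,\nu-1)$ twice&$\sqrt2\,(Q,-P)$, $\sigma=\pm$\\
4&$\Omega_{12,\emp}$ or $\Omega_t$&0&$(PQ,PQ,\nu)$&0\\
5&$\Omega_{1,\emp}$&0&$\big(p^-,-q^-,PQ(q^+-p^+)/2\rho_+\big)$&$(P/p^+,Q/q^+)/\sqrt2$, $\sigma=+$\\
6&$\Omega_{2,\emp}$&0&$\big(q^+,-p^+,PQ(p^--q^-)/2\rho_-\big)$&$(P/p^-,Q/q^-)/\sqrt2$, $\sigma=-$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We insert each row of Table~\ref{coef} in Eq.~(\ref{def}), using $(q^\pm-p^\pm)^2=1+4\rho_\pm$ and $(q^+-p^+)(p^--q^-)=4\nu-1$. The outcome is a positive multiple of the corresponding row of Table~\ref{rays}. Since the norms of the $\Omega$'s are arbitrary, this proves both the necessity and the sufficiency of Eq.~(\ref{cone}).

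\section{The sum of the quark and squark loops}

Let $k$ and $k'$ be the parton momenta, so that $k_z=\frac12\beta\cos\theta$ and $m^2+k_\perp^2+k_z^2=\frac14$. The propagator denominators are $\nu(1\mp z)$ with $z=2\tbeta k_z$, and we put $\Delta=2/[\nu(1-z^2)]$. In the second-order formalism for fermions \cite{Morgan} the amplitude is the matrix
\be
{\cal M}=2\epsilon_1\!\cdot\!\epsilon_2+\frac{(2k\!\cdot\!\epsilon_1+\Gamma_1)(\Gamma_2-2k'\!\cdot\!\epsilon_2)}{\nu(1-z)}
+\frac{(2k\!\cdot\!\epsilon_2+\Gamma_2)(\Gamma_1-2k'\!\cdot\!\epsilon_1)}{\nu(1+z)}~,
\ee
where $\Gamma_1=(\gamma\!\cdot\! q)(\gamma\!\cdot\!\epsilon_1)$ and $\Gamma_2=(\gamma\!\cdot\! p)(\gamma\!\cdot\!\epsilon_2)$. Omitting the $\Gamma$'s gives the scalar amplitude ${\cal M}_s$. For two polarization states $A$ and $B$, the two squarks contribute $2{\cal M}_s^{A*}{\cal M}_s^B$. The quark contributes $-\frac12{\rm tr}(\gamma^0{\cal M}^{A\dagger}\gamma^0{\cal M}^B)$.

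In the chiral basis $\Gamma={\rm diag}(\vec\sigma\cdot{\bf f},\,\vec\sigma\cdot\tilde{\bf f})$. For a transverse probe, $({\bf f},\tilde{\bf f})=(q^\mp,-q^\pm)\,{\bf e}_\pm$, and likewise with $p$ for the target. For longitudinal photons, ${\bf f}=-\tilde{\bf f}$ equals $-Q\hat{\bf z}$ for the probe and $P\hat{\bf z}$ for the target. The two blocks of ${\cal M}$ are ${\cal M}_s+\Delta(\delta+\vec\sigma\cdot{\bf v})$ and ${\cal M}_s+\Delta(\tilde\delta+\vec\sigma\cdot\tilde{\bf v})$. The purely scalar terms cancel in the sum of the two contributions, leaving
\be
-\Delta\big[{\cal M}_s^{A*}(\delta+\tilde\delta)^B+(\delta+\tilde\delta)^A{\cal M}_s^B\big]
-\Delta^2\big[\tilde\delta^A\delta^B+\delta^A\tilde\delta^B+\tilde{\bf v}^{A*}\!\cdot{\bf v}^B+{\bf v}^{A*}\!\cdot\tilde{\bf v}^B\big].\label{sum}
\ee

Let $\ell_\pm=-2{\bf k}\cdot{\bf e}_\pm$, so that $|\ell_\pm|^2=2k_\perp^2$. The states with $J_z>0$ have $\delta=\tilde\delta=0$, $\tilde{\bf v}=-{\bf v}$ and
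\be
{\bf v}^{++}=\ell_+{\bf e}_+,\qquad {\bf v}^{+0}=P\Big(\ell_+\hat{\bf z}+\frac{zQ^2}K{\bf e}_+\Big),\qquad
{\bf v}^{0+}=-Q\Big(\ell_+\hat{\bf z}+\frac{zP^2}K{\bf e}_+\Big).
\ee
Those with $J_z<0$ follow by parity. For $J_z=0$ we find
\begin{align}
+-:\quad&{\cal M}_s=2-2k_\perp^2\Delta,\qquad \delta=-h,\qquad \tilde\delta=-g,\nn\\
&{\bf v}=\ell_+p^+{\bf e}_-+\ell_-q^-{\bf e}_+-hz\hat{\bf z},\qquad
\tilde{\bf v}=-\ell_+p^-{\bf e}_--\ell_-q^+{\bf e}_+-gz\hat{\bf z},\nn\\
-+:\quad&{\cal M}_s=2-2k_\perp^2\Delta,\qquad \delta=-g,\qquad \tilde\delta=-h,\nn\\
&{\bf v}=\ell_-p^-{\bf e}_++\ell_+q^+{\bf e}_-+gz\hat{\bf z},\qquad
\tilde{\bf v}=-\ell_-p^+{\bf e}_+-\ell_+q^-{\bf e}_-+hz\hat{\bf z},\nn\\
00:\quad&{\cal M}_s=PQ\Delta\Big(1-\frac{\nu z^2}{K^2}\Big),\qquad \delta=\tilde\delta=-PQ,\qquad
{\bf v}=-\tilde{\bf v}=\frac{PQz}K\hat{\bf z}~.
\end{align}
With $\zeta=2\Pi z^2/K^2=8\eps^2k_z^2$, Eq.~(\ref{sum}) gives the following integrands, each to be multiplied by $\Delta^2$:
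\begin{align}
W_2&:\ 4k_\perp^2,& W_0&:\ 4\nu^2(1-z^2)-4(4\nu-1)k_\perp^2-2\Pi(1+z^2),\nn\\
W_{TT}^\tau&:\ 2\Pi(1-z^2),& \Lambda_0&:\ PQ\big[2\nu(1-z^2)-4k_\perp^2-\zeta\big],\nn\\
W_{TL}&:\ 4P^2k_\perp^2+Q^2\zeta,& W_{LT}&:\ 4Q^2k_\perp^2+P^2\zeta,\nn\\
\Lambda_1&:\ -PQ(4k_\perp^2+\zeta),& W_{LL}&:\ 2\Pi-(P^2+Q^2)\zeta~.
\end{align}
By $m^2+k_\perp^2+k_z^2=\frac14$, these are equal to $8m^2W^{(1)}+4k_\perp^2W^{(2)}+\zeta W^{(3)}$. In the normalization of Ref.~\cite{KSUY}, the phase-space integral is $N_c\frac\alpha\pi e_q^4\,\beta/4$ times the average over $\cos\theta$. This gives Eq.~(\ref{born}).

\end{document}
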